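\documentclass[leqno,11pt,a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\AHopf}{\operatorname{A_{Hopf}}}
\newcommand{\cZ}{\operatorname{c_Z}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sembed}{\overset{s}{\hookrightarrow}}

\begin{document}

\title{Gray stability and the cylindrical capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edtmair proved that a dynamically convex domain in $\BR^4$ embeds symplectically into the cylinder $Z(a)$ exactly when its boundary carries a Hopf orbit of action at most $a$. We give a short construction of the embedding, by applying Gray stability to an explicit path of contact forms. The construction uses neither the return map nor the Gromov--McDuff theorem. It works for every disk-like global surface of section with bounded return time.
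\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The cylindrical capacity}

Let $(z,w)$ be the coordinates on $\BR^4=\BC^2$, and set
\begin{equation*}
\lambda_0\coloneqq \tfrac12\left(|z|^2\,d\arg z+|w|^2\,d\arg w\right),\qquad \omega_0\coloneqq d\lambda_0,\qquad Z(a)\coloneqq\{\pi|z|^2\leq a\}.
\end{equation*}
We write $X\sembed X'$ if $X$ admits a symplectic embedding into $X'$. The {\it cylindrical capacity} $\cZ(X)$ is the infimum of the numbers $a$ with $X\sembed Z(a)$. Gromov's non-squeezing theorem \cite{Gr85} computes it for a ball.

A {\it star-shaped domain} is a compact neighbourhood $X\subset\BR^4$ of the origin whose boundary is smooth and transverse to the radial vector field. The form $\lambda_0$ restricts to a contact form on $\partial X$, and the period $\MA(\gamma)=\int_\gamma\lambda_0$ of a closed Reeb orbit $\gamma$ is called its {\it action}. Following \cite{HWZ98}, we call $X$ {\it dynamically convex} if all closed Reeb orbits have Conley--Zehnder index at least $3$. Here the index is taken in a global trivialization of the contact structure and is extended lower semicontinuously to degenerate orbits. A {\it Hopf orbit} is a simple closed Reeb orbit which is unknotted and has self-linking number $-1$. We denote by $\AHopf(X)$ the infimum of the actions of the Hopf orbits on $\partial X$.

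\subsection{Embeddings into cylinders}

The aim of this paper is a simple proof of the following embedding criterion. The terminology is recalled in \S\ref{subsec:gss}.

\begin{theorem}
\label{thm:embedding}
Suppose that the Reeb flow on the boundary of a star-shaped domain $X\subset\BR^4$ has a disk-like global surface of section $\Sigma$ with bounded first return time. Then $X\sembed Z(a)$, where $a\coloneqq\int_\Sigma\omega_0=\MA(\partial\Sigma)$.
\end{theorem}

Every $\partial$-strong surface of section has bounded return time, so this contains \cite[Theorem 1.3]{Edt24}. From it we recover the main theorem of that paper.

\begin{theorem}[{Edtmair \cite[Theorem 1.7]{Edt24}}]
\label{thm:main}
For a dynamically convex domain $X\subset\BR^4$ and $a>0$, we have
\begin{equation*}
X\sembed Z(a)\quad\Longleftrightarrow\quad a\geq\AHopf(X).
\end{equation*}
Thus $\cZ(X)=\AHopf(X)$, and the infimum defining $\cZ(X)$ is a minimum.
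\end{theorem}

The work in \cite{Edt24} towards Theorem \ref{thm:main} lies in constructing the embedding, and this is the part that we replace. As in that paper, the embedding obstruction, the existence of a shortest Hopf orbit and the existence of a surface of section come from the theory of holomorphic curves. We quote them from \cite{HHR,FH} in \S\ref{sec:proofs}. None of them depends on the embedding construction.

\subsection{Earlier work}

Edtmair's construction enlarges $X$ twice. The first enlargement makes the local return map of $\partial\Sigma$ conjugate to a rotation. The second arranges that the global return map is generated by a positive Hamiltonian. The boundary of the resulting domain is then matched with a hypersurface in $Z(a)$ built from the graph of this Hamiltonian. Finally, the identification is extended to the interior by means of Eliashberg's classification of fillable contact structures on $S^3$ and the Gromov--McDuff theorem. This construction is also an ingredient in the proof by Abbondandolo--Edtmair--Kang \cite{AEK} that $\cZ$ equals the minimal action on convex bodies in $\BR^4$. We do not revisit the second result of \cite{Edt24}, on domains close to the ball, which has since been extended to all dimensions by Abbondandolo--Benedetti--Edtmair \cite{ABE}.

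We keep two of Edtmair's ideas: to enlarge the domain without changing the action of $\partial\Sigma$, and to represent the linearized flow along $\partial\Sigma$ by a positive path in the sense of Lalonde--McDuff \cite{LM97}. Our family of contact forms is the one in Giroux's proof that an open book supports a unique contact structure up to isotopy \cite{Gir02,Etn06}, and it goes back to Thurston--Winkelnkemper \cite{TW75}. Moser's homotopy method is used to control conformal factors near Zoll contact forms in \cite{ABE}. The averaging in \S\ref{sec:adapted} belongs to the theory of Schwartzman and Fried \cite{Sch57,Fr82}; see Hryniewicz \cite{Hry19} and Liu--Salom\~ao \cite{LS} for closely related constructions of open books. What we add is that Giroux's deformation can be made monotone, and that monotonicity alone produces the embedding.

\subsection{Overview of the proofs}

Write $\alpha\preceq\alpha'$ if some diffeomorphism pulls the contact form $\alpha'$ back to $f\alpha$ with $f\geq1$.

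\medskip

\noindent{\bf Adapted contact forms.} We identify $\partial X$ with $S^3$ so that $\partial\Sigma=\{w=0\}$ and the angle $\theta=\arg w$ increases along the Reeb flow at a rate bounded below.

\medskip

\noindent{\bf Main construction.} Let $\alpha$ be the resulting contact form on $S^3$ and let $\alpha_*$ be the round contact form of period $a$. Let $\beta$ be the form $d\theta$, cut off near $\{w=0\}$. We add a large multiple $K\beta$ to $\alpha$ and then follow the path
\begin{equation*}
(1-s)\alpha+s\alpha_*+Ke^{\kappa s}\beta,\qquad s\in[0,1].
\end{equation*}
If $\kappa$ is large, the derivative of this path is non-negative on the Reeb vector field. Gray stability then gives $\alpha\preceq\alpha_*+Ke^\kappa\beta$. The last form is the contact form on the boundary of an explicit domain in $Z(a)$.

\medskip

\noindent{\bf Avoiding the origin.} Extending the resulting contactomorphism homogeneously embeds $X\setminus\{0\}$ into $Z(a)$. There is no need to repair this map at the origin, because the cylinder leaves enough room to push $X$ off the origin first.

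\medskip

\noindent{\bf Organization.} Section \ref{sec:prelim} collects standard material. In \S\ref{sec:embeddings} we carry out the main construction and pass from contact forms to embeddings. In \S\ref{sec:adapted} we produce adapted contact forms from surfaces of section. The two theorems are deduced in \S\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Global surfaces of section}
\label{subsec:gss}

Let $\alpha$ be a contact form on a closed $3$-manifold $Y$, with Reeb vector field $R$ and Reeb flow $\phi^\tau$. A {\it disk-like global surface of section} is a smoothly embedded closed disk $\Sigma\subset Y$ with the following properties: its boundary $\gamma$ is a closed Reeb orbit, its interior is transverse to $R$, and each trajectory in $Y\setminus\gamma$ hits $\Sigma$ in both time directions. We orient $\Sigma$ by $d\alpha$, so that $\int_\Sigma d\alpha$ is the period of $\gamma$. The {\it first return time} of $p\in\interior(\Sigma)$ is the least $\tau>0$ with $\phi^\tau(p)\in\Sigma$.

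Replacing each point of $\gamma$ by its circle of normal rays gives a compact manifold with boundary, to which the flow extends. The disk $\Sigma$ is {\it $\partial$-strong} if its lift is transverse to the extended flow up to the boundary and meets all its trajectories in both time directions \cite{FH,Edt24}. The first return time is then continuous on the compact lifted disk, and hence bounded.

\subsection{The standard open book}

On the unit sphere $S^3\subset\BC^2$ we set
\begin{equation*}
\Gamma\coloneqq\{w=0\},\qquad \theta\coloneqq\arg w,\qquad t\coloneqq\tfrac{1}{2\pi}\arg z\in\BR/\BZ,\qquad D_0\coloneqq\{w\in[0,1]\}.
\end{equation*}
The disk $D_0$ has boundary $\Gamma$. Writing $w=x+iy$, we use $(t,x,y)$ as coordinates on $S^3\setminus\{z=0\}$.

\begin{definition}
\label{def:adapted}
A contact form $\alpha$ on $S^3$ is {\it adapted with action $a>0$} if:
\begin{enumerate}
\item $\Gamma$ is a Reeb orbit, and the covectors $\alpha$ and $a\,dt$ agree at every point of $\Gamma$.
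\item The function $d\theta(R)$ has a positive lower bound on $S^3\setminus\Gamma$.
\end{enumerate}
\end{definition}

The basic example is
\begin{equation}
\label{eq:round}
\alpha_*\coloneqq\frac a\pi\lambda_0|_{S^3}=a(1-|w|^2)\,dt+\frac{a}{2\pi}|w|^2\,d\theta.
\end{equation}
Its Reeb vector field is $a^{-1}(\partial_t+2\pi\partial_\theta)$, and $\alpha_*\wedge d\alpha_*=\frac{a^2}{\pi}\,dt\wedge dx\wedge dy$.

We need the familiar fact that an open book with disk pages is standard, in the following form.

\begin{lem}
\label{lem:standard}
Let $\gamma$ be a knot in a closed connected $3$-manifold $Y$, and let $(t,w_1)$ be $\BR/\BZ\times\BC$-valued tubular coordinates around $\gamma=\{w_1=0\}$. Let $\vartheta:Y\setminus\gamma\to\BR/2\pi\BZ$ be a submersion which equals $\arg w_1$ near $\gamma$ and induces an isomorphism on $\pi_1$. Then there is a diffeomorphism $F:Y\to S^3$ with $F(\gamma)=\Gamma$ and $\theta\circ F=\vartheta$ which carries $(t,w_1)$ to $(t,w)$ near $\gamma$.
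\end{lem}

\begin{proof}
Choose a vector field $V$ on $Y$ which generates the rotation of $w_1$ near $\gamma$ and satisfies $d\vartheta(V)=1$ on $Y\setminus\gamma$. Its flow shows that $\vartheta$ is a fibre bundle. By the homotopy exact sequence, the fibre is connected and simply connected. Hence the compact surface $D\coloneqq\vartheta^{-1}(0)\cup\gamma$ is a disk.

The time-$2\pi$ map of $V$ restricts to a diffeomorphism of $D$ which is the identity near $\partial D$. By Smale's theorem \cite{Sm59}, the group of such diffeomorphisms is connected. We can therefore change $V$ away from $\gamma$, keeping $d\vartheta(V)=1$, so that its flow is $2\pi$-periodic. Pick a diffeomorphism $D\to D_0$ which carries $(t,w_1)$ to $(t,w)$ near the boundary. Let $F$ be its unique extension which intertwines the flow of $V$ with the rotation of $w$.
\end{proof}

\subsection{Gray stability}

Let $\alpha$ and $\alpha'$ be contact forms on closed $3$-manifolds $Y$ and $Y'$. As in the introduction, $\alpha\preceq\alpha'$ means that $\psi^*\alpha'=f\alpha$ for some diffeomorphism $\psi:Y\to Y'$ and some function $f\geq1$. This relation is transitive. The usual proof of Gray's theorem \cite[Theorem 2.2.2]{Gei08} gives a criterion for it.

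\begin{lem}
\label{lem:gray}
Let $(\alpha_s)_{s\in[0,1]}$ be a smooth path of contact forms on a closed oriented $3$-manifold. If $\alpha_s\wedge d\alpha_s>0$ and $\dot\alpha_s\wedge d\alpha_s\geq0$ for all $s$, then $\alpha_0\preceq\alpha_1$.
\end{lem}

\begin{proof}
Let $R_s$ be the Reeb vector field of $\alpha_s$ and put $m_s\coloneqq\dot\alpha_s(R_s)$. Since $\dot\alpha_s\wedge d\alpha_s=m_s\,\alpha_s\wedge d\alpha_s$, we have $m_s\geq0$. The form $m_s\alpha_s-\dot\alpha_s$ vanishes on $R_s$, so it equals $\iota_{V_s}d\alpha_s$ for a unique vector field $V_s$ tangent to $\ker\alpha_s$. The flow $\psi_s$ of $V_s$ satisfies
\begin{equation*}
\frac{d}{ds}\psi_s^*\alpha_s=\psi_s^*(\dot\alpha_s+\iota_{V_s}d\alpha_s)=(m_s\circ\psi_s)\,\psi_s^*\alpha_s.
\end{equation*}
Thus $\psi_1^*\alpha_1=f\alpha_0$ with $f=\exp\int_0^1m_s\circ\psi_s\,ds\geq1$.
\end{proof}

\section{From adapted contact forms to symplectic embeddings}
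\label{sec:embeddings}

\subsection{Embedding results}

The first statement is the core of the paper. The second turns it into a symplectic embedding.

\begin{prop}
\label{prop:domination}
Let $\alpha$ be a contact form on $S^3$ which is adapted with action $a$. Then there is a star-shaped domain $X'\subset Z(a)$ such that $\alpha\preceq\lambda_0|_{\partial X'}$.
\end{prop}

\begin{lem}
\label{lem:origin}
Let $X$ and $X'$ be star-shaped domains such that $X'\subset Z(a)$ and $\lambda_0|_{\partial X}\preceq\lambda_0|_{\partial X'}$. Then $X\sembed Z(a)$.
\end{lem}

\subsection{Proof of Proposition \ref{prop:domination}}

We regard $3$-forms on $S^3$ as functions by dividing by $\alpha_*\wedge d\alpha_*$, where $\alpha_*$ is given by \eqref{eq:round}.

Let us first check that $\alpha\wedge d\alpha>0$. The forms $d\alpha$ and $d\alpha_*$ are area forms on $\interior(D_0)$, and they have the same integral by Stokes' theorem. So they induce the same orientation there, and $d\theta\wedge d\alpha$ has the same sign as $d\theta\wedge d\alpha_*$ along $\interior(D_0)$. The claim now follows from Definition \ref{def:adapted}(2) and the identity
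\begin{equation}
\label{eq:reeb}
d\theta\wedge d\alpha=d\theta(R)\,\alpha\wedge d\alpha,
\end{equation}
applied to both $\alpha$ and $\alpha_*$.

Choose $\delta\in(0,1)$ such that $\alpha(\partial_t)>0$ on $\{|w|^2\leq\delta\}$. Choose a smooth non-decreasing function $h$ on $[0,\infty)$ which is constant on $[\delta,\infty)$ and satisfies $h(u)=u$ near $0$. We define smooth $1$-forms on $S^3$ by
\begin{equation*}
\beta\coloneqq h(|w|^2)\,d\theta,\qquad \nu\coloneqq\alpha_*-\alpha,\qquad \mu_s\coloneqq\alpha+s\nu\quad(0\leq s\leq1).
\end{equation*}
Note that $d\beta=2h'(|w|^2)\,dx\wedge dy$ and $\beta\wedge d\beta=0$.

\medskip

\noindent{\bf Step 1: Three estimates.} There are constants $c,C>0$ such that, for all $s\in[0,1]$,
\begin{gather}
\beta\wedge d\mu_s\geq c|w|^2,\label{eq:est1}\\
\mu_s\wedge d\beta\geq0,\quad\text{with strict inequality on }\Gamma,\label{eq:est2}\\
|\nu\wedge d\mu_s|+|\nu\wedge d\beta|\leq C|w|^2.\label{eq:est3}
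\end{gather}

For $s=0$ and $s=1$, estimate \eqref{eq:est1} follows from \eqref{eq:reeb}, Definition \ref{def:adapted}(2) and the fact that $h(u)/u$ has a positive lower bound on $(0,1]$. The other values of $s$ are convex combinations of these two.

For \eqref{eq:est2}, we have $\mu_s\wedge d\beta=2h'(|w|^2)\,\mu_s(\partial_t)\,dt\wedge dx\wedge dy$. Here $\mu_s(\partial_t)>0$ on the support of $d\beta$, and $h'(0)=1$.

It is enough to prove \eqref{eq:est3} near $\Gamma$. By Definition \ref{def:adapted}(1), the forms $\nu$, $\iota_{\partial_t}d\alpha$ and $\iota_{\partial_t}d\alpha_*$ vanish at every point of $\Gamma$. Since $\partial_t$ is tangent to $\Gamma$, so does $d(\nu(\partial_t))=\mathcal{L}_{\partial_t}\nu-\iota_{\partial_t}d\nu$. Hence $\nu=O(|w|)$ and $\nu(\partial_t)=O(|w|^2)$. If $\eta$ is $d\mu_s$ or $d\beta$, then $\iota_{\partial_t}\eta=O(|w|)$, uniformly in $s$. Therefore
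\begin{equation*}
\iota_{\partial_t}(\nu\wedge\eta)=\nu(\partial_t)\,\eta-\nu\wedge\iota_{\partial_t}\eta=O(|w|^2),
\end{equation*}
which proves \eqref{eq:est3}.

\medskip

\noindent{\bf Step 2: Two monotone paths.} For a constant $k\geq0$ we have
\begin{equation*}
(\mu_s+k\beta)\wedge d(\mu_s+k\beta)=\mu_s\wedge d\mu_s+k\,(\beta\wedge d\mu_s+\mu_s\wedge d\beta).
\end{equation*}
By \eqref{eq:est1} and \eqref{eq:est2}, the coefficient of $k$ is strictly positive on the compact set $[0,1]\times S^3$. So there is $K\geq1$ such that $\mu_s+k\beta$ is a positive contact form whenever $s=0$ or $k\geq K$.

Along the path $\alpha_s\coloneqq\alpha+sK\beta$ we have $\dot\alpha_s\wedge d\alpha_s=K\beta\wedge d\alpha\geq0$. Lemma \ref{lem:gray} gives $\alpha\preceq\alpha+K\beta$.

Next, put $\kappa\coloneqq C/c$ and $k_s\coloneqq Ke^{\kappa s}$, and consider the path $\alpha_s\coloneqq\mu_s+k_s\beta$. Using \eqref{eq:est1}, \eqref{eq:est3} and $k_s\geq1$, we find
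\begin{align*}
\dot\alpha_s\wedge d\alpha_s&=(\nu+\kappa k_s\beta)\wedge(d\mu_s+k_s\,d\beta)\\
&=\nu\wedge d\mu_s+k_s\,\nu\wedge d\beta+\kappa k_s\,\beta\wedge d\mu_s\\
&\geq k_s(\kappa c-C)|w|^2=0.
\end{align*}
Lemma \ref{lem:gray} gives $\alpha+K\beta\preceq\alpha_*+k_1\beta$.

\medskip

\noindent{\bf Step 3: The end point.} The function $G(u)\coloneqq au+2\pi k_1h(u)$ is a diffeomorphism of $[0,\infty)$ and is linear near $0$. Hence
\begin{equation*}
j(z,w)\coloneqq\left(\sqrt{\frac a\pi}\,z,\ \sqrt{\frac{G(|w|^2)}{\pi|w|^2}}\,w\right)
\end{equation*}
defines a diffeomorphism of $\BC^2$. It maps the unit ball onto
\begin{equation*}
X'\coloneqq\left\{\frac{\pi|z|^2}{a}+G^{-1}(\pi|w|^2)\leq1\right\}\subset Z(a).
\end{equation*}
This domain is star-shaped, since its defining function has positive radial derivative away from the origin. On $S^3$ we have
\begin{equation*}
j^*\lambda_0=a|z|^2\,dt+\frac{G(|w|^2)}{2\pi}\,d\theta=\alpha_*+k_1\beta.
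\end{equation*}
Together with Step 2, this shows that $\alpha\preceq\lambda_0|_{\partial X'}$.\qed

\subsection{Proof of Lemma \ref{lem:origin}}

Let $\psi:\partial X\to\partial X'$ be a diffeomorphism with $\psi^*(\lambda_0|_{\partial X'})=f\lambda_0|_{\partial X}$ and $f\geq1$. Define a diffeomorphism $\widehat\psi$ of $\BR^4\setminus\{0\}$ by
\begin{equation*}
\widehat\psi(rq)\coloneqq r\,f(q)^{-1/2}\,\psi(q)\qquad(r>0,\ q\in\partial X).
\end{equation*}
In the coordinates $(r,q)$ we have $\lambda_0=r^2\lambda_0|_{\partial X}$, and likewise for $X'$. It follows that $\widehat\psi^*\lambda_0=\lambda_0$. Since $f\geq1$, the map $\widehat\psi$ sends $X\setminus\{0\}$ into $X'\subset Z(a)$.

Consider the set
\begin{equation*}
U\coloneqq\{0\}\cup\widehat\psi^{-1}\bigl(\interior Z(a)\setminus\{0\}\bigr).
\end{equation*}
It contains $\interior(X)$, so it is open. Because $\widehat\psi$ is homogeneous, $U$ is unbounded and contains the segment from each of its points to the origin. Pick $p\in U\setminus X$. Cutting off a linear Hamiltonian near the segment from $p$ to $0$ yields a Hamiltonian diffeomorphism $g$, compactly supported in $U$, with $g(p)=0$. Then
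\begin{equation*}
g(X)\subset(X\cup U)\setminus\{0\}.
\end{equation*}
Hence $\widehat\psi\circ g$ is defined on a neighbourhood of $X$ and embeds $X$ symplectically into $Z(a)$.\qed

\section{From disk-like surfaces of section to adapted contact forms}
\label{sec:adapted}

In this section we prove the following normalization.

\begin{prop}
\label{prop:adapted}
Let $\alpha$ be a contact form on a manifold $Y$ diffeomorphic to $S^3$. Suppose that its Reeb flow has a disk-like global surface of section $\Sigma$ with bounded first return time, and let $a$ be the period of $\gamma\coloneqq\partial\Sigma$. Then there is a diffeomorphism $F:Y\to S^3$ such that $F_*\alpha$ is adapted with action $a$.
\end{prop}

\subsection{Positive paths}

We identify $\BR^2$ with $\BC$ and view $e^{i\rho}$ as a rotation matrix. Let $\Phi:\BR\to\GL^+(2,\BR)$ be a smooth path with $\Phi(t+1)=\Phi(t)A$ for a fixed matrix $A$. Its {\it rotation number} is
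\begin{equation*}
\rho(\Phi)\coloneqq\lim_{t\to\infty}\frac{\arg(\Phi(t)v)}{t},
\end{equation*}
where $v\neq0$ and we use a continuous branch of the argument. The limit exists and does not depend on $v$. Modulo $2\pi$, it is the Poincar\'e rotation number of $A$ acting on the circle of rays. The next lemma is a version of the positive path lemma in \cite[\S3.4]{Edt24}. We prove it by writing down the path.

\begin{lem}
\label{lem:positive}
Suppose that $\Phi(0)=I$, $\det A=1$ and $\rho\coloneqq\rho(\Phi)>0$. Then there is a smooth contractible loop $L:\BR/\BZ\to\GL^+(2,\BR)$ such that $\Psi\coloneqq L\Phi$ satisfies
\begin{equation}
\label{eq:positive}
\frac{d}{dt}\arg(\Psi(t)v)>0\qquad\text{for all $t\in\BR$ and $v\neq0$.}
\end{equation}
\end{lem}

\begin{proof}
It suffices to find a smooth path $\Psi$ with \eqref{eq:positive} such that $\Psi(t+1)=\Psi(t)A$ and $\rho(\Psi)=\rho$. Indeed, $L\coloneqq\Psi\Phi^{-1}$ is then $1$-periodic, and its winding number is $(\rho(\Psi)-\rho(\Phi))/2\pi=0$.

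If $A$ has no real eigenvalue, then $A=M^{-1}e^{i\rho}M$ for some $M\in\SL(2,\BR)$, and we take $\Psi(t)\coloneqq e^{i\rho t}M$.

Otherwise, computing $\rho$ on an eigenvector shows that $\rho=n\pi$ for an integer $n\geq1$ and that $(-1)^nA$ has positive eigenvalues. So $(-1)^nA=e^B$ for a real matrix $B$ with real eigenvalues. The quadratic form $Q(v)\coloneqq\det(v,Bv)$ vanishes on an eigenvector of $B$. In suitable rotated coordinates it therefore reads $Q=q_1x^2+q_2y^2$ with $q_1\geq0$. In these coordinates, set $M(x,y)\coloneqq(x/\ell,\ell y)$, where $\ell>0$ and $\ell^2\geq|q_2|$. Then $\det M=1$ and $Q(v)\geq-|Mv|^2$ for all $v$. We take
\begin{equation*}
\Psi(t)\coloneqq e^{i\rho t}Me^{tB}.
\end{equation*}
This path satisfies $\Psi(t+1)=\Psi(t)A$, and an eigenvector of $B$ shows that $\rho(\Psi)=\rho$. Finally,
\begin{equation*}
\frac{d}{dt}\arg(\Psi(t)v)=\rho+\frac{Q(e^{tB}v)}{|Me^{tB}v|^2}\geq\pi-1>0.\qedhere
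\end{equation*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:adapted}}

We construct an angle function which increases along the flow on all of $Y\setminus\gamma$, and a second one near $\gamma$ which is the argument of a smooth coordinate. Then we glue the two.

Any two smoothly embedded closed $2$-disks in $S^3$ are ambient isotopic \cite[Chapter 8, Theorem 3.1]{Hir76}. So there is a diffeomorphism $Y\to S^3$ taking $\Sigma$ to $D_0$. Let $w_0$ be the pullback of $w$ and put $\vartheta_0\coloneqq\arg w_0$. Then $\interior(\Sigma)=\vartheta_0^{-1}(0)$, and $\vartheta_0:Y\setminus\gamma\to\BR/2\pi\BZ$ induces an isomorphism on $\pi_1$. Replacing $w_0$ by its complex conjugate if necessary, we may assume that $d\vartheta_0(R)>0$ on $\interior(\Sigma)$. Since $dw_0(R)$ vanishes on $\gamma$, the function
\begin{equation}
\label{eq:bounded}
\frac{dw_0(R)}{w_0}=d\log|w_0|(R)+i\,d\vartheta_0(R)
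\end{equation}
is bounded on $Y\setminus\gamma$.

\medskip

\noindent{\bf Step 1: Averaging.} For $p\in Y\setminus\gamma$ and $\tau\geq0$, let
\begin{equation*}
\Delta_\tau(p)\coloneqq\int_0^\tau d\vartheta_0(R)(\phi^s(p))\,ds
\end{equation*}
be the change of $\vartheta_0$ along the trajectory of $p$. Let $T$ be an upper bound for the first return time. The trajectory hits $\Sigma$ at least $\lfloor\tau/T\rfloor$ times during $(0,\tau]$. These are the times at which a real lift of $\vartheta_0$ crosses a multiple of $2\pi$, and all crossings are upwards. Hence
\begin{equation}
\label{eq:winding}
\Delta_\tau\geq2\pi(\tau/T-2).
\end{equation}
Define
\begin{equation*}
\vartheta_1\coloneqq\vartheta_0+\frac1{3T}\int_0^{3T}\Delta_\tau\,d\tau.
\end{equation*}
By \eqref{eq:bounded}, the integral is a bounded real function on $Y\setminus\gamma$. Since $d\Delta_\tau(R)=d\vartheta_0(R)\circ\phi^\tau-d\vartheta_0(R)$, we obtain
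\begin{equation*}
d\vartheta_1(R)=\frac{\Delta_{3T}}{3T}\geq\frac{2\pi}{3T}.
\end{equation*}

\medskip

\noindent{\bf Step 2: The angle near the binding.} Take a tubular neighbourhood of $\gamma$ whose fibres are tangent to $\ker\alpha$ along $\gamma$. Let $t\in\BR/\BZ$ be the projection to $\gamma$ followed by Reeb time divided by $a$. Then $\alpha=a\,dt$ at every point of $\gamma$, and $(t,w_0)$ are tubular coordinates near $\gamma$. In these coordinates
\begin{equation*}
a\,dt(R)=1+O(|w_0|),\qquad a\,dw_0(R)=S(t)w_0+O(|w_0|^2)
\end{equation*}
for a loop $S$ of real $2\times2$ matrices. The solution of $\dot\Phi=S\Phi$ with $\Phi(0)=I$ describes the linearized flow $d\phi^{at}$ on the normal bundle of $\gamma$. It satisfies $\Phi(t+1)=\Phi(t)A$ with $A\coloneqq\Phi(1)$, and $\det A=1$ because the flow preserves $d\alpha$.

Let $p$ have coordinates $(0,\varepsilon v)$, where $v\neq0$. As $\varepsilon\to0^+$, the number $\Delta_{at}(p)$ converges to the change of $\arg(\Phi(\cdot)v)$ over $[0,t]$. Thus \eqref{eq:winding} gives $\rho(\Phi)\geq2\pi a/T>0$. Let $L$ and $\Psi=L\Phi$ be as in Lemma \ref{lem:positive}, and set
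\begin{equation*}
w_1\coloneqq L(t)w_0,\qquad\vartheta_2\coloneqq\arg w_1.
\end{equation*}
Then $(t,w_1)$ are again tubular coordinates, and $a\,dw_1(R)=\dot\Psi\Psi^{-1}w_1+O(|w_1|^2)$. Hence
\begin{equation*}
a\,d\vartheta_2(R)=\frac{\det(w_1,\dot\Psi\Psi^{-1}w_1)}{|w_1|^2}+O(|w_1|).
\end{equation*}
The first term on the right is positive by \eqref{eq:positive}. It depends only on $t\in\BR/\BZ$ and on the ray through $w_1$. Therefore $d\vartheta_2(R)$ has a positive lower bound on $N\setminus\gamma$ for a small neighbourhood $N$ of $\gamma$.

\medskip

\noindent{\bf Step 3: Gluing.} The difference $\vartheta_2-\vartheta_0$ is a continuous function of $(t,\vartheta_0)$. Since $L$ is contractible, it lifts to a bounded real function. Consequently $\vartheta_1=\vartheta_2+b$ on $N\setminus\gamma$ for a bounded smooth real function $b$.

Fix a smooth function $\chi:\BR\to[0,1]$ which equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. Put $\chi_\varepsilon\coloneqq\chi(\varepsilon\log|w_0|)$. For small $\varepsilon>0$, this function vanishes near $\gamma$ and equals $1$ outside a compact subset of $\interior(N)$. Define $\vartheta\coloneqq\vartheta_2+\chi_\varepsilon b$ on $N\setminus\gamma$ and $\vartheta\coloneqq\vartheta_1$ elsewhere. On $N\setminus\gamma$ we have
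\begin{equation*}
d\vartheta(R)=(1-\chi_\varepsilon)\,d\vartheta_2(R)+\chi_\varepsilon\,d\vartheta_1(R)+b\,d\chi_\varepsilon(R).
\end{equation*}
The last term is $O(\varepsilon)$, uniformly, because $b$ and the function \eqref{eq:bounded} are bounded. So for small $\varepsilon$, Steps 1 and 2 show that $d\vartheta(R)$ has a positive lower bound on $Y\setminus\gamma$.

In particular, $\vartheta$ is a submersion. It equals $\arg w_1$ near $\gamma$, and it is homotopic to $\vartheta_0$ because the two differ by a real function. Let $F$ be the diffeomorphism given by Lemma \ref{lem:standard}. Then $F_*\alpha$ satisfies Definition \ref{def:adapted}(1) by the choice of $t$, and Definition \ref{def:adapted}(2) because $\theta\circ F=\vartheta$.\qed

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
By Proposition \ref{prop:adapted}, a diffeomorphism carries $\lambda_0|_{\partial X}$ to a contact form on $S^3$ which is adapted with action $a$. By Proposition \ref{prop:domination}, we have $\lambda_0|_{\partial X}\preceq\lambda_0|_{\partial X'}$ for a star-shaped domain $X'\subset Z(a)$. Lemma \ref{lem:origin} now gives $X\sembed Z(a)$.
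\end{proof}

For Theorem \ref{thm:main} we use two known results on Hopf orbits. The first is contained in the theorem of Hryniewicz--Hutchings--Ramos that $\AHopf$ extends to a normalized symplectic capacity. The second is Florio and Hryniewicz's refinement of a theorem of Hryniewicz \cite{Hry14}.

\begin{theorem}[{\cite[Theorem 1.9]{HHR}}]
\label{thm:hhr}
Let $X\subset\BR^4$ be a dynamically convex domain. Then $\partial X$ carries a Hopf orbit of action $\AHopf(X)$. If $X\sembed Z(a)$, then $\AHopf(X)\leq a$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 2.8]{FH}}]
\label{thm:fh}
Every Hopf orbit of a dynamically convex contact form on $S^3$ bounds a smooth $\partial$-strong disk-like global surface of section.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X\sembed Z(a)$, then $a\geq\AHopf(X)$ by Theorem \ref{thm:hhr}. Conversely, suppose that $a\geq\AHopf(X)$. Theorem \ref{thm:hhr} provides a Hopf orbit $\gamma$ with $\MA(\gamma)=\AHopf(X)$. By Theorem \ref{thm:fh}, it bounds a $\partial$-strong disk-like global surface of section, whose first return time is bounded by \S\ref{subsec:gss}. Theorem \ref{thm:embedding} yields
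\begin{equation*}
X\sembed Z(\AHopf(X))\subset Z(a).
\end{equation*}
In particular, $\cZ(X)=\AHopf(X)$ and this value is realized by an embedding.
\end{proof}

\end{document}
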